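\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Zeros of zeta functions of rational maps]
{Hyperbolic rational maps and the number of zeros of their zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeta function of the Julia set of a hyperbolic rational map has $O(r^3)$ zeros in a disc of radius $r$. We show that this bound is sharp for almost every hyperbolic rational map, and for almost every hyperbolic polynomial, of each degree. The proof combines plurisubharmonic functions on a complexified parameter space with a pinching deformation, which produces a complex parameter at which one periodic orbit governs the zeta function in a sector.
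\end{abstract}

\maketitle

\section{Introduction}

In this paper we count the zeros of the zeta function attached to the Julia set of a hyperbolic rational map. We show that the known upper bound on their number is sharp for almost every such map, and we find the order of growth of their average number.

Let $f$ be a rational map of degree $d\geq 2$. We assume that $f$ is {\em hyperbolic}, that is, expanding on its Julia set $J(f)$. For $\Re s$ large, set
\begin{equation}\label{eq:Z}
Z_f(s)=\exp\Bigg(-\sum_{n\geq 1}\frac1n\sum_{\substack{x\in J(f)\\ f^n(x)=x}}
\frac{|(f^n)'(x)|^{-s}}{|1-1/(f^n)'(x)|^2}\Bigg).
\end{equation}
This function extends to an entire function. It is the counterpart of the Selberg zeta function of a convex cocompact Kleinian group, and its zeros are called the {\em resonances} of $f$. Its largest real zero is the Hausdorff dimension $\delta$ of $J(f)$; see \cite{JP}. We write $n_f(r)$ for the number of zeros with $|s|\leq r$, counted with multiplicity.

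Transfer operator estimates of the kind found in \cite{Fried} give
\begin{equation}\label{eq:upper}
n_f(r)=O(r^3).
\end{equation}
Strain and Zworski \cite{SZ} bounded the number of zeros in vertical strips by $O(r^{1+\delta})$ for $f(z)=z^2+c$, $c<-2$. Christianson \cite{Christianson} extended this to hyperbolic maps with totally disconnected Julia set, and proved bounds interpolating between it and (\ref{eq:upper}). The known lower bounds are far smaller. Those of \cite{Christianson}, the best published ones of which we are aware, are sublinear in strips and linear in logarithmic regions. It has remained open whether the exponent in (\ref{eq:upper}) is the correct one.

For hyperbolic surfaces the corresponding question was answered by Guillop\'e and Zworski \cite{GZ}, who used the singularity of the wave trace at time zero. That argument is not available for a rational map. Moreover, (\ref{eq:upper}) is not always sharp: if $f(z)=z^d$, then $Z_f(s)=\prod_{k\geq0}(1-d^{1-s-k})$ and $n_f(r)=O(r^2)$.

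We show that such maps are exceptional. Throughout, $\mathcal M$ denotes either the manifold of rational maps of degree $d$ or the manifold of polynomials of degree $d$, with any smooth volume form.

\begin{thm}\label{thm:ae}
For almost every hyperbolic $f\in\mathcal M$,
$$0<\limsup_{r\to\infty}\frac{n_f(r)}{r^3}<\infty,$$
and there is an $A=A(f)$ so that $n_f(r)\geq r^3(\log r)^{-A}$ for all large $r$. In particular, $\log n_f(r)/\log r\to 3$.
\end{thm}

There is no hypothesis on the topology of the Julia set. Since $Z_f$ is invariant under conjugation, the conclusion also holds for almost every $c\in\C$ for which $z^2+c$ is hyperbolic, inside or outside the Mandelbrot set.

Theorem \ref{thm:ae} follows from an estimate which holds at each radius separately.

\begin{thm}\label{thm:quant}
Let $K\subset\mathcal M$ be a compact set of hyperbolic maps. There are $C,\alpha>0$ so that for $r\geq1$ and $r^{-3}\leq\epsilon\leq1$,
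$$\vol\{f\in K:\ n_f(r)<\epsilon r^3\}\leq C\epsilon^\alpha .$$
\end{thm}

\begin{cor}\label{cor:avg}
Let $\psi\geq0$ be a nonzero continuous function with compact support in the set of hyperbolic maps in $\mathcal M$. There is a $C$ so that for all large $r$,
$$C^{-1}r^3\leq\int\psi(f)\,n_f(r)\,d\vol(f)\leq Cr^3 .$$
\end{cor}

We do not determine the exceptional maps, and we do not know whether the logarithm in Theorem \ref{thm:ae} can be removed. The conjectured lower bound $cr^{1+\delta}$ in strips \cite{SZ,Christianson} is a finer question, which we do not address.

The use of plurisubharmonic functions to carry a lower bound from one member of a holomorphic family to most others is due, in the study of resonances, to Christiansen \cite{C1}. As in \cite{C2}, we apply it to the Jensen integral of the counting function. Bandtlow and Naud \cite{BN} and J\'ez\'equel \cite{Jez} used the method for the Ruelle spectra of analytic maps. These works rely on examples whose resonances can be computed. We have no such example in a general hyperbolic component, and $Z_f$ is not holomorphic in $f$. We therefore complexify each hyperbolic component and look for the example off the real locus. There the lengths $\log|(f^n)'(x)|$ become complex. If one periodic orbit strictly minimizes the argument of the length, then that orbit alone produces $cr^3$ zeros (Proposition \ref{p:zeros}). We obtain such an orbit in every component (Proposition \ref{p:exists}) with the help of a theorem of Cui and Tan \cite{CT} on pinching.

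The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Some pluripotential theory}\label{s:psh}

This section contains the argument which passes from one parameter to almost all. For background see \cite{GuedjZeriahi,LG}. Let $\Omega$ be a connected complex manifold, and let $\mathcal R\subset\Omega$ be a real-analytic totally real submanifold of maximal dimension. In suitable local coordinates $\mathcal R$ is $\mathbb R^k\subset\C^k$. Its nonempty open subsets are not pluripolar.

\begin{lemma}\label{l:hartogs}
Let $v_j$ be plurisubharmonic on $\Omega$ (or identically $-\infty$) and locally uniformly bounded above. If $v_j\to-\infty$ on a set which is not pluripolar, then $v_j\to-\infty$ locally uniformly.
\end{lemma}
\begin{proof}
Otherwise a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic function $v\not\equiv-\infty$. By the Bedford--Taylor theorem on negligible sets, the upper limit of this subsequence equals $v$, and is finite, outside a pluripolar set.
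\end{proof}

The next lemma is a form of the Remez inequality for plurisubharmonic functions; compare \cite{Brudnyi}.

\begin{lemma}\label{l:remez}
Let $\mathcal F$ be a family of plurisubharmonic functions on $\Omega$ which is uniformly bounded above, and uniformly bounded below at one point. For each compact $K\subset\mathcal R$ there are $C,\alpha>0$ so that
$$\vol\{p\in K:\ v(p)\leq -y\}\leq Ce^{-\alpha y},\qquad v\in\mathcal F,\ y>0.$$
\end{lemma}
\begin{proof}
We may take $K$ to be the real unit ball in a chart which contains the complex ball of radius $10$. By Lemma \ref{l:hartogs} there is a $C$ so that each $v\in\mathcal F$ satisfies $v(x_v)\geq-C$ at some $x_v\in K$. For a real unit vector $e$, the function $t\mapsto v(x_v+te)$ is subharmonic in $|t|<9$, bounded above there, and bounded below at $0$, uniformly in $v$ and $e$. By Cartan's estimate \cite[Lecture 11]{Levin}, the part of $|t|\leq2$ where it is at most $-y$ is covered by discs whose radii have sum at most $Ce^{-\alpha y}$. Integrating in polar coordinates about $x_v$ gives the lemma.
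\end{proof}

\begin{prop}\label{p:transfer}
Let $Z$ be holomorphic on $\C\times\Omega$, and let $n(r,p)$ be the number of zeros of $Z(\cdot,p)$ in $|s|\leq r$. Suppose that for each compact subset of $\Omega$ there are $s_0$ and $C$ so that $Z(s_0,p)\neq0$ and $n(r,p)\leq C(1+r)^3$ on that subset. Suppose also that
$$\liminf_{r\to\infty}r^{-3}n(r,p_*)>0\quad\text{for some }p_*\in\Omega .$$
Then for each compact $K\subset\mathcal R$ there are $C,\alpha>0$ so that
$$\vol\{p\in K:\ n(r,p)<\epsilon r^3\}\leq C\epsilon^\alpha,\qquad r\geq1,\ \ r^{-3}\leq\epsilon\leq1 .$$
\end{prop}
\begin{proof}
Replace $\Omega$ by a relatively compact connected open set containing $K$ and $p_*$, and choose $s_0$ for its closure. Let $\nu(t,p)$ count the zeros in $|s-s_0|\leq t$. By Jensen's formula,
$$N(r,p):=\int_0^r\frac{\nu(t,p)}t\,dt
=\frac1{2\pi}\int_0^{2\pi}\log\left|\frac{Z(s_0+re^{i\theta},p)}{Z(s_0,p)}\right|d\theta .$$
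Thus $(w,p)\mapsto N(|w|,p)$ is plurisubharmonic. We have $N(r,p)\leq Cr^3$ for all $r>0$, and $N(r,p_*)\geq cr^3$ for large $r$.

For $M\geq1$ set $\rho_M(p)=\sup\{r:N(r,p)<M\}$. Over each coordinate ball, the Hartogs domain $\{|w|<\rho_M(p)\}$ is a sublevel set of a plurisubharmonic function, so it is pseudoconvex. Hence $-\log\rho_M$ is plurisubharmonic; this is the inverse growth function of \cite[Chapter 1]{LG}. By the bounds on $N$, the functions
$$v_M=\log(M^{1/3}/\rho_M),\qquad M\geq1,$$
are uniformly bounded above on $\Omega$ and uniformly bounded below at $p_*$.

After increasing $C$, it is enough to treat small $\epsilon$, and then $r\geq2|s_0|$. If $n(r,p)<\epsilon r^3$, then
$$N(r/2,p)\leq N(\epsilon r/2,p)+\epsilon r^3\log(1/\epsilon)<\epsilon^{1/2}r^3 .$$
With $M=\epsilon^{1/2}r^3\geq1$, this gives $v_M(p)\leq\log(2\epsilon^{1/6})$. Now apply Lemma \ref{l:remez}.
\end{proof}

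\section{The functions $\ell_\beta(p)$ and $Z(s,p)$}\label{s:Z}

Let $\mH$ be a connected component of the set of hyperbolic maps in $\mathcal M$, and let $\widetilde\mH$ be its universal cover. Write $f_a$ for the map corresponding to $a\in\widetilde\mH$. Fix a base point, with map $f_0$ and Julia set $J$. There are conjugacies $h_a:J\to J(f_a)$ which depend holomorphically on $a$ and are H\"older continuous, locally uniformly in $a$ \cite{MSS}. After conjugating by a holomorphic family of M\"obius maps, we may assume that $\infty$ is an attracting periodic point of every $f_a$.

We set
$$\Omega=\widetilde\mH\times\overline{\widetilde\mH},\qquad\mathcal R=\{(a,a)\},$$
where the second factor has the conjugate complex structure. Let $\lambda_a(x)$ be the logarithm of $|f_0'(x)|\,f_a'(h_ax)/f_0'(x)$ which is continuous on $\widetilde\mH\times J$ and real at the base point. For $p=(a,b)$ put
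$$\tau_p(x)=\tfrac12\big(\lambda_a(x)+\overline{\lambda_b(x)}\big).$$
Then $e^{2\tau_p(x)}=f_a'(h_ax)\overline{f_b'(h_bx)}$, and $\tau_p=\log|f_a'\circ h_a|$ when $a=b$.

By a {\em cycle} we mean a pair $\beta=(x,n)$ with $x\in J$ and $f_0^n(x)=x$. We write $|\beta|=n$, and the points of $\beta$ are $x,\dots,f_0^{n-1}x$, with multiplicity. The cycle is {\em primitive} if $n$ is the least period of $x$. Set
$$\ell_\beta(p)=\sum_{j=0}^{n-1}\tau_p(f_0^jx),\qquad
\mu_{\beta}=(\mu_{\beta,1},\mu_{\beta,2})=\Big(1/(f_a^n)'(h_ax),\ 1/\overline{(f_b^n)'(h_bx)}\Big).$$
These are holomorphic on $\Omega$. Locally uniformly in $p$ we have $\Re\ell_\beta\geq c|\beta|$, $|\ell_\beta|\leq C|\beta|$ and $|\mu_{\beta,i}|\leq e^{-c|\beta|}$. For small $w$ define
\begin{equation}\label{eq:Delta}
\Delta(w,s,p)=\exp\Bigg(-\sum_\beta\frac{w^{|\beta|}}{|\beta|}\,
\frac{e^{-s\ell_\beta(p)}}{(1-\mu_{\beta,1})(1-\mu_{\beta,2})}\Bigg).
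\end{equation}

\begin{lemma}\label{l:Z}
The function $\Delta$ extends holomorphically to $\C^2\times\Omega$. The function $Z(s,p)=\Delta(1,s,p)$ equals $Z_{f_a}(s)$ when $p=(a,a)$. Locally uniformly in $p$, it has at most $C(1+r)^3$ zeros in $|s|\leq r$, and it tends to $1$ as $s\to\infty$ in a sector about the positive real axis.
\end{lemma}
\begin{proof}
If $p\in\mathcal R$, then $\Delta(\cdot,s,p)$ is the generalized Fredholm determinant of a finite sum of weighted composition operators with $C^\infty$ contractions and compactly supported $C^\infty$ weights. (Apply a partition of unity near $J(f_a)$ to the inverse branches of $f_a$.) Ruelle \cite{Ruelle} proved that such a determinant is entire in $w$. Write $\Delta=\sum a_n(s,p)w^n$. The functions $\frac1n\log|a_n|$ are locally uniformly bounded above on $\C\times\Omega$, and they tend to $-\infty$ on $\C\times\mathcal R$. By Lemma \ref{l:hartogs}, $\Delta$ is holomorphic on $\C^2\times\Omega$.

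Next we write $Z$ as a quotient of two Fredholm determinants. The use of the nerve of a cover for this purpose is also taken from \cite{Ruelle}. Fix $p=(a,b)$. Give $J$ a metric in which the local inverse branches of $f_0$ contract by a factor $\theta<1$. Cover $J$ by finitely many closed balls $X_1,X_2,\dots$ of small radius $\epsilon$ whose centers are $(1-\theta)\epsilon$-dense. For each inverse branch $\chi$ on $X_i$, choose an index $\sigma_\chi(i)$ with $\chi(X_i)\subset X_{\sigma_\chi(i)}$.

We form a directed graph. Its vertices are the nonempty sets $I$ of indices with $X_I=\bigcap_{i\in I}X_i\neq\emptyset$. Each inverse branch $\chi$ on $X_I$ for which $\sigma_\chi$ is injective on $I$ gives an edge $e$ from $I$ to $\sigma_\chi(I)$. Let $\sgn e$ be the sign of this bijection of ordered sets.

A closed path of length $n$ starting at $I$ determines a cycle $(x,n)$, where $x\in X_I$ is the fixed point of the composed branches. Conversely, a cycle $(x,n)$ determines, by composing the maps $\sigma_\chi$, a self-map $\sigma$ of $I(x)=\{i:x\in X_i\}$. The closed paths belonging to $(x,n)$ correspond to the nonempty $I\subset I(x)$ which $\sigma$ permutes. The matrix of $\sigma$ has column sums $1$, so $\det(1-\sigma)=0$. Expanding in principal minors gives
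\begin{equation}\label{eq:lefschetz}
\sum_{I\neq\emptyset,\ \sigma(I)=I}(-1)^{|I|-1}\sgn(\sigma|_I)=1 .
\end{equation}

Put $\iota(x)=(h_ax,\overline{h_bx})\in\C^2$. For each vertex choose $x_I\in X_I$. Let $B_I$ be the product of two discs of a fixed small radius about $\iota(x_I)$, taken in conformal metrics in which $f_a$ and the complex conjugate of $f_b$ expand. If $\epsilon$ is small enough, each edge $e:I\to I'$ gives an injective holomorphic product map $G_e$, defined near $\overline{B_I}$, with
$$G_e(\overline{B_I})\subset B_{I'},\qquad G_e\circ\iota=\iota\circ\chi\ \text{ on }X_I .$$
It also gives a holomorphic branch $\tau_e$ of $-\frac12\log\det DG_e$ with $\tau_e\circ\iota=\tau_p\circ\chi$ on $X_I$. The same graph and bidiscs serve for all parameters near $p$.

On the direct sum of the Bergman spaces of the $B_I$ define
\begin{equation}\label{eq:L}
(L_su)_I=\sum_{e:I\to I'}(\sgn e)\,e^{-s\tau_e}\,u_{I'}\circ G_e .
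\end{equation}
Let $D_+(s)$ and $D_-(s)$ be the determinants of $1-L_s$ on the summands with $|I|$ odd and even, respectively. Taylor expansion on a bidisc bounds the $j$th singular value of $L_s$ by $Ce^{C|s|-c\sqrt j}$. Weyl's inequality then gives
\begin{equation}\label{eq:Dbound}
\log|D_\pm(s)|\leq C(1+|s|)^3 .
\end{equation}
If $G$ maps a bidisc into a compact subset of itself and fixes $o$, then the operator $u\mapsto W\cdot u\circ G$ has trace $W(o)/\det(1-DG(o))$; see \cite{Fried}. Together with (\ref{eq:lefschetz}), this shows that
\begin{equation}\label{eq:quot}
Z(s,p)\,D_-(s)=D_+(s).
\end{equation}
It also shows that $D_\pm\to1$ in a sector about the positive real axis. Every zero of $Z$ is a zero of $D_+$, so Jensen's formula finishes the proof.
\end{proof}

Let $\gamma$ be a primitive cycle and let $U$ be a small neighborhood of its points in $J$. We write $m(\beta)$ for the number of points of $\beta$ outside $U$. Since $\gamma$ is repelling, $m(\beta)\geq1$ unless the points of $\beta$ are those of $\gamma$, and shrinking $U$ changes $m(\beta)$ by at most a bounded factor. A point whose next $k$ iterates lie in $U$ is within $C\theta^k$ of $\gamma$. As $\tau_p$ is H\"older continuous, summing over each stay in $U$ gives
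\begin{equation}\label{eq:holder}
\Big|\ell_\beta(p)-\frac{|\beta|}{|\gamma|}\ell_\gamma(p)\Big|\leq Cm(\beta),
\end{equation}
locally uniformly in $p$.

We say that $\gamma$ is {\em extremal at $p$} if there is a $c>0$ so that
\begin{equation}\label{eq:extremal}
\Im\frac{\ell_\beta(p)}{\ell_\gamma(p)}\geq c\,m(\beta)\quad\text{for all cycles }\beta .
\end{equation}
This cannot happen for $p\in\mathcal R$. The theorems rest on the following two propositions.

\begin{prop}\label{p:zeros}
If some cycle is extremal at $p$, then $Z(\cdot,p)$ has at least $cr^3$ zeros in $|s|\leq r$ for all large $r$.
\end{prop}

\begin{prop}\label{p:exists}
For every hyperbolic component $\mH$ there is a $p\in\Omega$ at which some cycle is extremal.
\end{prop}

\section{Proof of Proposition \ref{p:zeros}}

Let $\gamma$ be extremal at $p$, and put $\zeta_0=-i/\ell_\gamma$. Along the ray through $\zeta_0$ we have $|e^{-s\ell_\gamma}|=1$, while each excursion away from $\gamma$ contributes an exponentially small factor. We shall show that near this ray $Z$ is close, off a small set, to the contribution of $\gamma$ and its repetitions to (\ref{eq:Delta}), which is
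\begin{equation}\label{eq:Zgamma}
Z_\gamma(s)=\prod_{\nu\in\mathbb N_0^2}\big(1-e^{-s\ell_\gamma}\mu_\gamma^\nu\big).
\end{equation}
On one side of the ray the series defining $Z$ diverges, so the long stays near $\gamma$ must be resummed.

We use the graph of Section \ref{s:Z}, with $\epsilon$ so small that each $X_i$ contains at most one point of $\gamma$. If $X_I$ contains a point of $\gamma$, then at most one edge leaving $I$ has a branch which sends this point into $\gamma$. The loops formed by such edges are therefore disjoint. We call them the {\em $\gamma$-loops}. A closed path belongs to a repetition of $\gamma$ exactly when it runs along a $\gamma$-loop.

Suppose a closed path belongs to the cycle $\beta$ and has $m$ edges outside the $\gamma$-loops. We claim that
\begin{equation}\label{eq:count}
m\leq Cm(\beta).
\end{equation}
Since the $X_i$ are closed, we may shrink $U$ so that $I(x)\subset I(x')$ whenever $x\in U$ and $x'$ is the nearest point of $\gamma$. While the orbit stays in $U$, the path then follows the distinguished edges just described. After as many steps as there are vertices, it is on a $\gamma$-loop. So each edge outside the $\gamma$-loops is within a bounded number of steps of a point outside $U$, which proves (\ref{eq:count}).

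Write $L_s=A+B$, where $A$ is the part of (\ref{eq:L}) coming from the edges of the $\gamma$-loops. If $1-A$ is invertible, then on each of the odd and even summands
\begin{equation}\label{eq:factor}
\det(1-L_s)=\det(1-A)\,\det\big(1-(1-A)^{-1}B\big).
\end{equation}
By (\ref{eq:lefschetz}), the quotient of the two factors $\det(1-A)$ is $Z_\gamma(s)$.

Let $Q$ be twice a common multiple of the lengths of the $\gamma$-loops. At a vertex $I$ of such a loop,
$$A^Qu=e^{-s\tau_I}\,u\circ G_I,$$
where $G_I$ is an injective product map with a fixed point $o_I$. Its multipliers are $\mu=\mu_\gamma^{Q/|\gamma|}$, and $\tau_I(o_I)=\ell:=Q\ell_\gamma/|\gamma|$. Let $\kappa_I:B_I\to\C^2$ be the product of the two Koenigs coordinates. It is bounded and injective, and $\kappa_I\circ G_I=\mu\kappa_I$. Products of vectors are taken coordinatewise. Set $\Phi_I=\sum_{n\geq0}(\tau_I\circ G_I^n-\ell)$, a bounded holomorphic function. For small $\xi\in\C^2$ define
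$$G_{I,\xi}=\kappa_I^{-1}(\xi\kappa_I),\qquad
T_\xi u=e^{-s(\Phi_I-\Phi_I\circ G_{I,\xi})}\,u\circ G_{I,\xi},$$
and let $T_\xi=0$ at the other vertices. Then $T_\xi$ is holomorphic in $\xi$. With $w=e^{-s\ell}$, we have $A^{Qn}=w^nT_{\mu^n}$ for all large $n$.

For $N$ large we claim that
\begin{equation}\label{eq:resum}
\begin{gathered}
A^{QN}(1-A^Q)^{-1}=w^N\int_{\mathbb T^2}k(\omega)\,T_{2\omega\mu^N}\,d\omega,\\
k(\omega)=\sum_{\nu\in\mathbb N_0^2}\frac{(2\omega)^{-\nu}}{1-w\mu^\nu},
\end{gathered}
\end{equation}
where $d\omega$ is Haar probability measure, provided no $w\mu^\nu$ equals $1$. To see this, fix $s$ and regard $w$ as an independent variable. For small $w$, expand $T_\xi$ in powers of $\xi$ and sum the geometric series in $\sum_{n\geq N}w^nT_{\mu^n}$. The identity extends to the other values of $w$ by analytic continuation, since the nonzero eigenvalues of $A^Q$ are the $w\mu^\nu$.

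We insert (\ref{eq:resum}) in
$$(1-A)^{-1}=\sum_{j<QN}A^j+\sum_{j<Q}A^jA^{QN}(1-A^Q)^{-1}.$$
Then $\tr((1-A)^{-1}B)^m$ becomes a sum over at most $C_N^m$ closed paths. Each has exactly $m$ edges outside the $\gamma$-loops, and its stays on the loops have length less than $Q(N+1)$. In each stay of length at least $QN$, one block $w^NT_{\mu^N}$ is replaced by $w^NT_{2\omega\mu^N}$, which is then integrated against $k(\omega)$. For fixed values of the $\omega$'s, the resulting operator is a weighted composition operator. Its trace has the form
$$\pm e^{-s\tilde\ell}/\det(1-DG).$$
Here the product map $G$ sends a bidisc into a fixed compact subset of itself, so $|\det(1-DG)|\geq c$ by the Schwarz lemma.

We compare $\tilde\ell$ with $\ell_\beta$, where $\beta$ is the cycle of the unmodified path. Let $\vartheta=\max|\mu_i|<1$. After a replaced block, the modified and unmodified periodic trajectories are both within $C\vartheta^N$ of $o_I$. Holomorphic maps do not increase the Kobayashi distance, so the two trajectories stay this close until the next replaced block. The functions $\tau_e$ and $\Phi_I$ are bounded, hence Lipschitz for this distance. Therefore
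$$|\tilde\ell-\ell_\beta|\leq CmN\vartheta^N,\qquad|\tilde\ell|\leq CmN,$$
with $C$ independent of $m$ and $N$. By (\ref{eq:extremal}) and (\ref{eq:count}), $\Re(\zeta_0\ell_\beta)\geq2c_1m$ for some $c_1>0$. Fix $N$ large, and then fix a disc $V$ about $\zeta_0$ so small that
\begin{equation}\label{eq:damp}
\Re(\zeta\tilde\ell)\geq c_1m\quad\text{for }\zeta\in V .
\end{equation}

Let $E_r$ be the set of $s\in rV$ with $|1-w\mu^\nu|<r^{-2}$ for some $\nu$. Only $O(r^2)$ values of $\nu$ can occur, and each accounts for $O(r)$ discs of radius $O(r^{-2})$. So $E_r$ has area $O(1/r)$. For $s\in rV\setminus E_r$ we have $|k|\leq4r^2$, and (\ref{eq:damp}) gives
$$\big|\tr((1-A)^{-1}B)^m\big|\leq\big(Cr^2e^{-c_1r}\big)^m,\qquad m\geq1,$$
on each of the two summands. Hence the last factor in (\ref{eq:factor}) tends to $1$, and
$$Z(s,p)=(1+o(1))\,Z_\gamma(s),\qquad s\in rV\setminus E_r .$$

Choose a disc $V'\subset V$ on which $\Re(\zeta\ell_\gamma)<-c_2<0$. This is possible because $\zeta_0\ell_\gamma=-i$. Off $E_r$, every factor of (\ref{eq:Zgamma}) has modulus at least $cr^{-2}$. Thus, for $s\in rV'\setminus E_r$ and $r$ large,
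\begin{equation}\label{eq:large}
\log|Z(s,p)|\geq\sum_{\nu}\big(c_2r-C|\nu|\big)_+-O(r^2\log r)\geq cr^3 .
\end{equation}

Suppose the proposition fails. Fix $R$ with $V\subset\{|\zeta|<R\}$. Then there are $r_j\to\infty$ so that $Z(\cdot,p)$ has $o(r_j^3)$ zeros in $|s|\leq Rr_j$. The subharmonic functions $r_j^{-3}\log|D_\pm(r_j\zeta)|$ are locally uniformly bounded above by (\ref{eq:Dbound}), and they tend to $0$ in a sector. So they converge in $L^1_{\rm loc}$ along a subsequence. By (\ref{eq:quot}), $r_j^{-3}\log|Z(r_j\zeta,p)|$ then converges to some $u$. In $|\zeta|<R$ the function $u$ is harmonic and vanishes in a sector, so it vanishes identically. But $u\geq c$ on $V'$ by (\ref{eq:large}). This contradiction proves the proposition.

\section{Proof of Proposition \ref{p:exists}}

We first reduce the proposition to an inequality along a real path of maps, and check this inequality by hand for polynomials whose critical points all escape. Every other component has an attracting cycle which can be pinched together with a repelling cycle $\gamma$. Along the pinching path $\ell_\gamma$ decays like $1/t$, while the lengths of the excursions away from $\gamma$ stay bounded below. We shall see that this forces $\ell_\beta/\ell_\gamma$ to increase at a definite rate.

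\begin{lemma}\label{l:real}
Let $t\mapsto f_t\in\mH$ be holomorphic near $T\in\mathbb R$. For real $t$, let $\ell_\beta(t)$ be the logarithm of the modulus of the multiplier of $\beta$ for $f_t$. Suppose that
\begin{equation}\label{eq:real}
(\ell_\beta/\ell_\gamma)'(T)\geq c\,m(\beta)\quad\text{for all cycles }\beta .
\end{equation}
Then $\gamma$ is extremal at some point of $\Omega$.
\end{lemma}
\begin{proof}
Lift the family to $a(t)\in\widetilde\mH$. The map $p(t)=(a(t),a(\bar t))$ is holomorphic, and $\ell_\beta(p(t))$ extends $\ell_\beta(t)$. By (\ref{eq:holder}) and Cauchy's estimate,
$$\Im\frac{\ell_\beta}{\ell_\gamma}\big(p(T+iy)\big)=y\,(\ell_\beta/\ell_\gamma)'(T)+O\big(y^2m(\beta)\big).$$
This gives (\ref{eq:extremal}) for small $y>0$.
\end{proof}

A hyperbolic polynomial with no attracting cycle in $\C$ lies in the shift locus, where all critical points escape. The shift locus is connected \cite{DP}, so the next lemma disposes of this case.

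\begin{lemma}\label{l:shift}
Let $f_t(u)=(u^d-1)/\varepsilon$, where $\varepsilon=i\varepsilon_0e^{it}$ and $|t|<1$. If $\varepsilon_0>0$ is small, then (\ref{eq:real}) holds at $T=0$ for a fixed point $\gamma$.
\end{lemma}
\begin{proof}
The inverse branches on $|u|\leq2$ are $u\mapsto\omega(1+\varepsilon u)^{1/d}$, where $\omega^d=1$. They contract by a factor $O(\varepsilon_0)$. Let $\omega(u)$ be the root of unity nearest to a point $u$ of the Julia set. Let $\gamma$ be the fixed point $u_*$ with $\omega(u_*)=1$. Let $m'$ be the number of points of $\beta$ with $\omega(u)\neq1$. For fixed $\varepsilon_0$ it is comparable to $m(\beta)$.

For real $t$,
$$\ell_\beta=|\beta|\log\frac d{\varepsilon_0}+\frac{d-1}d\sum_{u\in\beta}\log|1+\varepsilon u| .$$
If $\omega=1$ at the first $k$ points of the orbit of $u$, then $|u-u_*|\leq(C\varepsilon_0)^k$. Hence, for $|t|<1$,
$$\sum_{u\in\beta}\log\frac{1+\varepsilon u}{1+\varepsilon u_*}
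=\varepsilon\sum_{u\in\beta}(\omega(u)-1)+O(\varepsilon_0^2m').$$
We may differentiate this by Cauchy's estimate, and $d\varepsilon/dt=-\varepsilon_0$ at $t=0$. So the function $e_\beta=\ell_\beta-|\beta|\ell_\gamma$ satisfies $e_\beta'(0)\geq c\varepsilon_0m'$ and $e_\beta(0)=O(\varepsilon_0m')$. Since $\ell_\gamma(0)\geq1$ and $\ell_\gamma'(0)=O(\varepsilon_0)$, the inequality (\ref{eq:real}) follows.
\end{proof}

From now on the maps in $\mH$ have an attracting cycle, which lies in $\C$ in the polynomial case. Choose $f\in\mH$ so that no critical orbit lands on this cycle; this excludes only a countable union of proper analytic subsets. We identify $J$ with $J(f)$. Let $\alpha$ be a point of the attracting cycle, $P$ its period, $F=f^P$, and $F'(\alpha)=e^L$.

If $\zeta$ is a linearizing coordinate at $\alpha$, then $(\log\zeta)/L$ identifies the space of orbits near $\alpha$ with the torus $\C/(\mathbb Z+(2\pi i/L)\mathbb Z)$. In this torus choose a thin horizontal annulus $\mA$, of height $2\pi\kappa$, whose closure avoids the finitely many points given by critical orbits. Let $\widetilde\mA$ be its full preimage in the basin. Near $\alpha$, the set $\widetilde\mA$ is a single spiral sector. The complement of its closure in a small linearizing disc is another sector $\Sigma$, and $F(\Sigma)\subset\Sigma$.

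The first sector continues under inverse iteration to a strip, which $F$ maps bijectively to itself. By hyperbolicity its fundamental pieces shrink exponentially. So the other end of the strip converges to a point $\gamma_0\in J$ fixed by $F$. Let $\gamma$ be the primitive cycle of $\gamma_0$, and let $q=P/|\gamma|$. Let $\mS$ be the union of the closures of the $P$ images of the strip. It consists of $|\gamma|$ disjoint stars. Each has a point of $\gamma$ as its center, and has $q$ arms which end at distinct attracting points. The map $f$ restricts to a homeomorphism of $\mS$, and $\mS$ meets no critical orbit. Consequently the lifts of the core curve of $\mA$ are arcs, and the closure of a finite union of them is a forest, which does not separate $\Ch$.

Thus $\mA$ is non-separating in the sense of Cui and Tan, and we may use the following special case of their pinching theorem.

\begin{thm}[{\cite[Theorem 1.5]{CT}}]\label{t:CT}
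There is a path of radial quasiconformal stretchings of $\mA$, with modulus tending to infinity, for which the following holds. Let $\phi_t$ be the suitably normalized quasiconformal maps of $\Ch$ obtained by lifting their Beltrami coefficients to $\widetilde\mA$ and extending by zero. Then $\phi_t$ converges uniformly to a continuous surjection $\varphi$, the maps $\phi_tf\phi_t^{-1}$ converge uniformly to a rational map $g$, and $\varphi(J)=J(g)$.
\end{thm}

We need a holomorphic version of this path. For $\Re t>0$, stretch $\mA$ by $x+iy\mapsto x+ity$. Let $h_t$ be the resulting quasiconformal map of $\Ch$, and let $f_t=h_tfh_t^{-1}$. Two radial stretchings with the same modulus differ by a radial self-map of $\mA$ which fixes its boundary. This lifts to a quasiconformal map which commutes with $f$ and is the identity off $\widetilde\mA$. So after reparametrizing, for real $t$ we have $f_t=\phi_tf\phi_t^{-1}$, and $h_t=\phi_t$ off $\widetilde\mA$.

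We normalize both families so that three points outside $\widetilde\mA$, with distinct images under $\varphi$, go to $0,1,\infty$. We arrange that $\infty\notin J(g)$, and in the polynomial case we keep $\infty$ fixed. Then $t\mapsto f_t\in\mH$ is holomorphic. Write $F_t=f_t^P$. From the shape of the stretched torus, the multiplier $e^{L_t}$ of $F_t$ at $h_t\alpha$ satisfies
\begin{equation}\label{eq:Lt}
1/L_t=1/L-\kappa(t-1).
\end{equation}
Hence $y=\varphi(\alpha)$ is a fixed point of $g^P$ with multiplier $1$.

\begin{lemma}\label{l:limit}
The following statements hold.
\begin{enumerate}
\item[(a)] $\varphi$ is univalent on $\Sigma$, and $g$ has no critical point in $J(g)$. The closure $\mathcal P$ of the postcritical set of $g$ meets $J(g)$ only in the orbit of $y$.
\item[(b)] $\varphi(\gamma_0)=y$, and the only points of $J$ which $\varphi$ maps into the orbit of $y$ are those of $\gamma$.
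\item[(c)] The fixed points of $F$ in $\varphi^{-1}(y)$ are $\gamma_0$ and the $q$ attracting points of its star. Thus $y$ has multiplicity $q+1$ as a fixed point of $g^P$. Moreover, $(g^{|\gamma|})'(y)$ is a primitive $q$th root of unity.
\end{enumerate}
\end{lemma}
\begin{proof}
The critical points of $g$ are the images under $\varphi$ of those of $f$. The other attracting cycles of $f$ keep their multipliers, so their images are attracting cycles of $g$. Each critical orbit of $f$ converges to one of these other cycles or enters $\Sigma$. On $\Sigma$ the map $\varphi$ is a limit of univalent maps. If it were constant there, every critical orbit of $g$ would converge to an attracting cycle or land on $y$. This is impossible, since a parabolic basin contains a critical point \cite{Milnor}. So $\varphi(\Sigma)$ is open. The iterates of $g^P$ converge uniformly on it, so it lies in the Fatou set. This proves (a).

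Let $E=\varphi^{-1}(y)$. It is a continuum, because $\varphi$ is a uniform limit of homeomorphisms, and $F(E)\subset E$. For large real $t$, the map $F_t$ is injective on a fixed disc about $y$, and this disc contains $\phi_t(E)$. So $F$ is injective on $E$. It follows that $E\cap J$ is finite. Indeed, $F$ is injective and expanding on this compact set, so every finite subset of it becomes $\epsilon$-separated under iteration, for a fixed $\epsilon>0$.

The orbit of a point of $E\setminus J$ cannot converge to one of the other attracting cycles, and it cannot meet $\Sigma$. It therefore lands in $\mS$. Since $f$ is a homeomorphism of $\mS$ and is locally injective there, $\mS'=f^{-1}(\mS)\setminus\mS$ is compact. So $E$ is covered by finitely many points and the disjoint compact sets $\mS,\mS',f^{-1}(\mS'),\dots$. By Sierpi\'nski's theorem, a continuum is not a nontrivial countable disjoint union of closed sets. Hence $E$ lies in the star containing $\alpha$. As $y\in J(g)=\varphi(J)$, we obtain $E\cap J=\{\gamma_0\}$. The same argument applies at each point of the orbit of $y$, which proves (b).

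Now $E$ is invariant under $f^{|\gamma|}$, so it contains all $q$ attracting points of the star. The star contains no fixed point of $F$ other than these and $\gamma_0$. Thus exactly $q+1$ fixed points of $F_t$, all simple, converge to $y$. Finally, suppose $(g^{|\gamma|})'(y)$ had order $q'<q$. Then $y$ would have multiplicity $q+1$ for $g^{q'|\gamma|}$ as well, and $\alpha$ would be fixed by $f^{q'|\gamma|}$. This contradicts the definition of $P$.
\end{proof}

For $x\notin\widetilde\mA$ other than the three normalizing points, the functions $\omega\mapsto h_{T\omega}(x)$, $T>0$, omit $0,1,\infty$ on $\Re\omega>0$. They form a normal family. For real $\omega$ they tend to $\varphi(x)$ as $T\to\infty$, uniformly in $x$. Hence $h_t\to\varphi$ uniformly off $\widetilde\mA$ as $t\to\infty$ in $|\arg t|\leq\pi/4$. It follows that $f_t\to g$ on the open set $\varphi(\Sigma)$. Since $g$ has degree $d$, the convergence is uniform on $\Ch$.

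Write $F_t'(h_t\gamma_0)=e^{\eta(t)}$, with $\eta(t)\to0$. The sum of the holomorphic indices of the fixed points of $F_t$ near $y$ is
$$\frac1{1-e^{\eta}}+\frac q{1-e^{L_t}} .$$
It is a contour integral over a fixed circle, so it stays bounded. By (\ref{eq:Lt}),
\begin{equation}\label{eq:eta}
1/\eta(t)=q\kappa t+O(1),\qquad|\arg t|\leq\pi/4 .
\end{equation}

Let $Y=J\setminus U$, and let $n(x)$ be the first return time of $x\in Y$ to $Y$, when it is finite. Put $V_T=\{t:|t-T|<T/10\}$. The next lemma measures the expansion during a long passage near $\gamma$. Estimates of this kind are familiar in the study of parabolic bifurcations; compare \cite{McMullen}.

\begin{lemma}\label{l:passage}
If $U$ is small enough, there is a $C$ with the following property. For each $x\in Y$ with $C\leq n(x)<\infty$ there is an integer $k\geq1$, with $|n(x)-kP|\leq C$, so that for all large $T$ and all $t\in V_T$,
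$$\Big|\log|(f_t^{n(x)})'(h_tx)|-k\Re\eta(t)-\big(1+\tfrac1q\big)\log\min(k,T)\Big|\leq C .$$
\end{lemma}
\begin{proof}
By Lemma \ref{l:limit}(c), the terms of orders $2,\dots,q$ in $f_t^{|\gamma|}$ at $h_t\gamma_0$ can be removed by a polynomial change of coordinate which converges as $t\to\infty$. After a dilation, we obtain coordinates $z$ on a fixed neighborhood of $y$ in which
$$F_t(z)=e^{\eta}z\big(1+z^q/q+O(z^{q+1})\big).$$
With $W=z^{-q}$ this gives
\begin{align}
W\circ F_t&=e^{-q\eta}\big(W-1+O(z)\big),\label{eq:W}\\
\log|F_t'(z)|&=(q+1)\log|F_t(z)/z|-q\Re\eta+O(|z|^{q+1}).\label{eq:tele}
\end{align}
By the Leau--Fatou flower theorem \cite{Milnor}, the points of $J(g)\setminus\{y\}$ near $y$ satisfy $\Re W>0$ in the limiting coordinate.

Let $x_0$ be the last point of the orbit of $x$, before its return to $Y$, which lies in the part of $U$ near $\gamma_0$. Let $x_1,\dots,x_k$ be the points of this stay in $U$ which precede $x_0$ by $P,2P,\dots,kP$ steps, with $k$ maximal. Let $z_j$ and $W_j$ be the coordinates of $h_tx_j$. The point $x_0$ leaves $U$ within $|\gamma|$ steps, so it lies in a fixed compact set which avoids $\gamma$. By Lemma \ref{l:limit}(b) and the convergence of $h_t$, for large $T$ we have $\Re W_0>0$ and $c\leq|W_0|\leq C$.

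From (\ref{eq:W}),
$$e^{-jq\eta}W_j=W_0+\sum_{i=1}^je^{-iq\eta}\big(1+O(z_i)\big).$$
By (\ref{eq:eta}), $|\arg\eta|<1/9$ and $|\eta|\asymp1/T$ on $V_T$. So the geometric sum $\sum_{i=1}^je^{-iq\eta}$ has real part comparable to the sum of the moduli of its terms, and both are comparable to $\min(j,T)$. If $U$ is small, the errors $O(z_i)$ do not affect this. Hence
$$|W_j|\asymp e^{jq\Re\eta}\min(j,T),\qquad1\leq j\leq k .$$
In particular $|W_j|\geq cj$, and so $\sum_j|z_j|^{q+1}\leq C$. Summing (\ref{eq:tele}) gives
\begin{align*}
\log|(F_t^k)'(z_k)|&=\big(1+\tfrac1q\big)\log|W_k|-kq\Re\eta+O(1)\\
&=k\Re\eta+\big(1+\tfrac1q\big)\log\min(k,T)+O(1).
\end{align*}
The change of coordinate contributes $O(1)$. So do the remaining $n(x)-kP$ steps, by Lemma \ref{l:limit}(a).
\end{proof}

We can now verify (\ref{eq:real}). Let $\rho$ be the density of the hyperbolic metric of $\Ch\setminus\mathcal P$. The map $g$ strictly expands this metric off $g^{-1}(\mathcal P)$. The expansion tends to infinity at the points of $g^{-1}(\mathcal P)\setminus\mathcal P$ in $J(g)$. By Lemma \ref{l:limit}, $\varphi(Y)$ is a compact subset of $J(g)\setminus\mathcal P$. So on $\varphi(Y)$ the function $\log\rho$ is bounded, and the expansion is at least $e^{2c_0}$ for some $c_0>0$. For $x\in Y$ with $n(x)<\infty$ define the harmonic function
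$$\psi_x(t)=\log|(f_t^{n(x)})'(h_tx)|+\log\rho(\varphi f^{n(x)}x)-\log\rho(\varphi x).$$
If $\beta$ is not a repetition of $\gamma$, then for real $t$
\begin{equation}\label{eq:sum}
\ell_\beta(t)=\sum_{x\in\beta\cap Y}\psi_x(t),
\end{equation}
and this sum has $m(\beta)$ terms.

For real $t$ we have $\ell_\gamma=\Re\eta/q$. By (\ref{eq:eta}) and Cauchy's estimate, $-\ell_\gamma(T)/\ell_\gamma'(T)=(1+o(1))T$. Consider the linear functional
$$\mathsf D_T\psi=\psi(T)-\frac{\ell_\gamma(T)}{\ell_\gamma'(T)}\,\psi'(T),$$
where the derivative is taken along the real axis. It fixes constants and annihilates $\Re\eta$. For $\psi$ harmonic on $V_T$ it satisfies $|\mathsf D_T\psi|\leq C\sup_{V_T}|\psi|$.

Lemma \ref{l:passage} therefore gives $\mathsf D_T\psi_x\geq\log\min(k,T)-C$. So there is an $n_0$ such that $\mathsf D_T\psi_x\geq c_0$ whenever $n(x)>n_0$ and $T$ is large. If $n(x)\leq n_0$, then as $T\to\infty$ the function $\psi_x$ tends to a constant, uniformly in $x$ and in $t\in V_T$. This constant is the logarithm of the hyperbolic expansion of $g^{n(x)}$ at $\varphi(x)$, which is at least $2c_0$. Hence, for one sufficiently large $T$, we have $\mathsf D_T\psi_x\geq c_0$ for all $x$. By (\ref{eq:sum}),
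$$(\ell_\beta/\ell_\gamma)'(T)=\frac{-\ell_\gamma'(T)}{\ell_\gamma(T)^2}\,\mathsf D_T\ell_\beta\geq c\,m(\beta).$$
For repetitions of $\gamma$ both sides vanish. This is (\ref{eq:real}), and Lemma \ref{l:real} completes the proof of Proposition \ref{p:exists}.

\section{Proofs of Theorems \ref{thm:ae} and \ref{thm:quant}}

Let $\mH$ be a hyperbolic component. By Lemma \ref{l:Z} and Propositions \ref{p:zeros} and \ref{p:exists}, the function $Z(s,p)$ satisfies the hypotheses of Proposition \ref{p:transfer}. A compact set of hyperbolic maps is covered by finitely many closed balls, each of which lifts to the real locus $\mathcal R$ of its component. This proves Theorem \ref{thm:quant}. Corollary \ref{cor:avg} follows by fixing a small $\epsilon$ and using the locally uniform upper bound of Lemma \ref{l:Z}.

It is enough to prove Theorem \ref{thm:ae} for almost every $f$ in a compact set $K$ of hyperbolic maps. The upper limit is finite by Lemma \ref{l:Z}. Suppose $n_f(r)=o(r^3)$. Then for each $\epsilon>0$ we have $n_f(j)<\epsilon j^3$ for all large integers $j$. By Theorem \ref{thm:quant} and Fatou's lemma, the set of such $f\in K$ has volume at most $C\epsilon^\alpha$. Since $\epsilon$ is arbitrary, it has volume zero.

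Finally, apply Theorem \ref{thm:quant} with $r=2^j$ and $\epsilon=j^{-2/\alpha}$. The volumes of the exceptional sets are summable. By the Borel--Cantelli lemma, almost every $f\in K$ satisfies
$$n_f(2^j)\geq2^{3j}j^{-2/\alpha}\quad\text{for all large }j.$$
Since $n_f$ is nondecreasing, $n_f(r)\geq r^3(\log r)^{-A}$ for any $A>2/\alpha$ and all large $r$.

\end{document}
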